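\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}_2^n}
\newcommand{\sphere}{\mathbb{S}^{n-1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\TS}{\mathscr{T}}
\newcommand{\BZero}{\mathbf{0}}
\newcommand{\Lap}{\Delta_{\mathbb{S}}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vertex}{vert}
\DeclareMathOperator{\tr}{tr}

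\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\allowdisplaybreaks

\begin{document}

\title{On the Equality Case in Macbeath's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\KC\subseteq\RR^n$ be a convex body, and let $\eta_m(\KC)$ be the largest fraction of its volume filled by an inscribed polytope with at most $m$ vertices. Macbeath proved in 1951 that $\eta_m(\KC)\geq\eta_m(\BB)$, where $\BB$ is the Euclidean ball. We settle the equality case: for all $n\geq2$ and $m\geq n+1$, ellipsoids are the only extremal bodies. The proof combines Steiner symmetrization with a second-order estimate for randomly rotated determinants. It does not require knowing which polytope is optimal in the ball.

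We also prove that:
\begin{enumerate}
    \item For $n\geq4$, a body at Banach--Mazur distance $1+\beta$ from the ball satisfies
    \[
        \eta_m(\KC)\geq\bigl(1+c_{n,m}\cdot\beta^{(n+1)/2}\bigr)\cdot\eta_m(\BB),
    \]
    and the exponent is optimal for every $m$;
    \item The same results hold for centrally symmetric polytopes inscribed in centrally symmetric bodies.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\KC\subseteq\RR^n$ be a \emph{convex body}, that is, a compact convex set with nonempty interior. We always assume $n\geq2$. For $m\geq n+1$, put
\[
    \eta_m(\KC)=\max\left\{\frac{\vol\PC}{\vol\KC}\colon \PC\subseteq\KC\text{ is a polytope with at most $m$ vertices}\right\}.
\]
We call a set \emph{symmetric} if it is invariant under $x\mapsto-x$. For symmetric $\KC$ and $m\geq2n$, let $\psi_m(\KC)$ be the same maximum taken over symmetric polytopes only.

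A classical theorem of Macbeath \cite{Macbeath} says that no convex body is approximated worse than the unit Euclidean ball:
\begin{equation}\label{eq:Macbeath}
    \eta_m(\KC)\geq\eta_m(\BB).
\end{equation}
Bludov, Gribanov, Klimenko, Kupavskii, L\'angi, Voronov and Rogozin \cite{Source} proved the symmetric counterpart $\psi_m(\KC)\geq\psi_m(\BB)$ and used it to count vertices of polyhedra with bounded subdeterminants.

By affine invariance, every ellipsoid gives equality in \eqref{eq:Macbeath}. Are there other extremal bodies? In the plane there are none, by a theorem of Sas \cite{Sas} (see also \cite{FejesToth}). Macbeath's proof passes to the limit of a sequence of Steiner symmetrizations and does not answer the question. To our knowledge, for $n\geq3$ it has remained open apart from special small values of $m$, such as the case of simplices, which goes back to Blaschke \cite{Blaschke}.

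Our main result answers it for all $n$ and $m$ (see Section~\ref{sec:global} for the proof).

\begin{restatable}{theorem}{equalityCase}\label{th:equality}
    Let $\KC\subseteq\RR^n$ be a convex body that is not an ellipsoid. Then
    \[
        \eta_m(\KC)>\eta_m(\BB)\qquad\text{for every }m\geq n+1.
    \]
    If $\KC$ is symmetric, then also $\psi_m(\KC)>\psi_m(\BB)$ for every $m\geq2n$.
\end{restatable}

The argument is quantitative. We measure the deviation of $\KC$ from ellipsoids $\EC$ in two ways:
\begin{gather*}
    \alpha(\KC)=\inf_{\EC}\frac{\vol(\KC\mathbin{\triangle}\EC)}{\vol\KC},\\
    \beta(\KC)=\inf\bigl\{r\geq0\colon \EC\subseteq\KC\subseteq z+(1+r)\EC\text{ for some $\EC$ and some }z\in\RR^n\bigr\}.
\end{gather*}
Thus $1+\beta(\KC)$ is the Banach--Mazur distance from $\KC$ to the ball. The next theorem is proved in Section~\ref{sec:stability}.

\begin{restatable}{theorem}{stabilityBound}\label{th:stability}
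    Let $\gamma=(n+1)/2$ if $n\geq4$, let $\gamma>2$ be arbitrary if $n=3$, and let $\gamma=2$ if $n=2$. For every $m\geq n+1$ there is $c=c(n,m,\gamma)>0$ such that all convex bodies $\KC\subseteq\RR^n$ satisfy
    \[
        \frac{\eta_m(\KC)}{\eta_m(\BB)}\geq1+c\cdot\max\bigl\{\alpha(\KC)^2,\ \beta(\KC)^{\gamma}\bigr\}.
    \]
    For symmetric $\KC$ and $m\geq2n$, the same holds with $\psi_m$ in place of $\eta_m$.
\end{restatable}

The following examples, constructed in Section~\ref{sec:tight}, show that $\gamma$ is optimal for all $n\geq4$ and all $m$, and that it cannot be taken below $2$ for $n=3$.

\begin{restatable}{proposition}{tightExamples}\label{prop:tight}
    Let $\KC_\varepsilon=\{x\in\BB\colon\abs{x_1}\leq1-\varepsilon\}$. For fixed $n$ and $m\geq n+1$, and all sufficiently small $\varepsilon>0$,
    \[
        \beta(\KC_\varepsilon)\geq\frac{\varepsilon}{2n}\qquad\text{and}\qquad
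        \frac{\eta_m(\KC_\varepsilon)}{\eta_m(\BB)}=1+O\bigl(\varepsilon^{(n+1)/2}\bigr).
    \]
    For $m\geq2n$, the same holds with $\psi_m$ in place of $\eta_m$.
\end{restatable}

The constant $c$ in Theorem~\ref{th:stability} depends on the shape of an optimal polytope in the ball. We do not estimate it in terms of $n$ and $m$.

\subsection{Implications for Polyhedra with Bounded Subdeterminants}

Consider an $n$-dimensional polyhedron $\PC=\{x\in\RR^n\colon Ax\leq b\}$, where $A$ has rank $n$. Following \cite{Source}, write $\Delta$ for the largest absolute value of an $n\times n$ minor of $A$. Each triangulation of the normal fan of $\PC$ by cones spanned by rows of $A$ has a mean absolute determinant, and $\Delta_{\mathrm{avg}}$ denotes the largest such mean. The main theorem of \cite{Source} bounds the number of vertices of $\PC$ by $n!\cdot\vol\BB\cdot\Delta/\Delta_{\mathrm{avg}}$. In Section~\ref{sec:polyhedra} we deduce that this bound can be approached only if the rows of $A$ and their negatives have a nearly ellipsoidal convex hull.

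\begin{restatable}{corollary}{vertexBound}\label{cor:vertices}
    Let $\KC_A$ be the convex hull of the rows of $A$ and $-A$, and let $\gamma$ be as in Theorem~\ref{th:stability}. There is $c=c(n,\gamma)>0$ such that
    \[
        \abs{\vertex(\PC)}\leq\frac{n!\cdot\vol\BB}{1+c\cdot\beta(\KC_A)^\gamma}\cdot\frac{\Delta}{\Delta_{\mathrm{avg}}}.
    \]
\end{restatable}

\subsection{Comparison with Earlier Methods}

We start from the two ingredients of the vertex bound in \cite{Source}. The first is Macbeath's lifting argument, adapted there to symmetric polytopes: a polytope in a Steiner symmetral lifts to two polytopes in the original body, and one of them has at least the same volume. The second is to write a volume as a sum of determinants over a simplicial fan.

We run the lifting argument continuously, as in the linear parameter systems of Rogers and Shephard \cite{RogersShephard}, and stop shortly before the body becomes an ellipsoid. It then suffices to show that the ball is a strict local minimizer up to affine maps. Symmetrization flows have been used in this way for other inequalities by Christ \cite{Christ} and by Dolbeault et al.\ \cite{DEFFL}.

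Near the ball, we rotate an optimal polytope of $\BB$ at random and move its vertices into $\KC$. Averaging over a family of inscribed polygons is the idea of Sas \cite{Sas}. The expansion of a nearly spherical body in spherical harmonics follows Fuglede \cite{Fuglede}, and Kallus \cite{Kallus} combined such expansions with rotations in a packing problem.

A first-order analysis is not enough here. For $n=3$ and $m=6$, the optimal polytope is the regular octahedron, and an odd perturbation of the sphere leaves the volume of every rotated copy unchanged to first order. Moreover, if the vertices are moved only radially, the average second-order term has the wrong sign. The new step is to let the vertices also slide along the boundary. For a suitable sliding field, the second-order gain has a closed form in terms of one Legendre polynomial, see \eqref{eq:closed_form}. The gain is positive for \emph{each} simplicial cone of the fan, whatever its shape, so the optimal polytope need not be known.

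\subsection{Related Work}

Gruber \cite{GruberSurvey} surveys the approximation of convex bodies by polytopes. For a recent account of Macbeath's theorem and its analogues, see Gorodzha, Hoehner and Kur \cite{GHK}. Maximal simplices in symmetric bodies, which correspond to $\psi_{2n}$, were studied by McKinney \cite{McKinney}.

Ellipsoids are known to be the only extremal bodies in two neighbouring problems:
\begin{itemize}
    \item Groemer \cite{GroemerRandom} proved this for the moments of the volume of a random polytope. Inequality \eqref{eq:Macbeath} is the limit of his inequalities as the order of the moment grows, but strictness is lost in the limit.
    \item For a fixed smooth body and $m\to\infty$, the asymptotics of $1-\eta_m$ are governed by the affine surface area \cite{GruberAsymptotic}. The limiting form of \eqref{eq:Macbeath} is the affine isoperimetric inequality, for which B\"or\"oczky \cite{Boroczky} proved a stability estimate. This gives no conclusion for a prescribed $m$.
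\end{itemize}

The optimal polytopes in the ball are known in few cases. For $n=3$, see Fejes T\'oth \cite{FejesToth} for $m\in\{4,6,12\}$, Berman and Hanes \cite{BermanHanes} for $m\leq8$, and the recent preprints \cite{HoehnerLedford,Hoehner} for $m=9$ and $m=10$.

\section{Preliminaries}\label{sec:prelim}

We fix $n$ and $m$ and treat $\eta_m$ and $\psi_m$ together. A \emph{field} is a bounded Borel map $X\colon\sphere\to\RR^n$.

\begin{definition}[Admissible Objects]
    In the \emph{general setting} ($m\geq n+1$), all convex bodies, all polytopes with at most $m$ vertices and all fields are \emph{admissible}. In the \emph{symmetric setting} ($m\geq2n$), we require in addition that bodies and polytopes are symmetric and that fields are odd.

    For an admissible body $\KC$, let $M(\KC)$ be the largest volume of an admissible polytope in $\KC$. The \emph{deficit} of $\KC$ is
    \[
        D(\KC)=\frac{M(\KC)}{M(\BB)}\cdot\frac{\vol\BB}{\vol\KC}-1.
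    \]
\end{definition}

So $1+D(\KC)$ equals $\eta_m(\KC)/\eta_m(\BB)$ or $\psi_m(\KC)/\psi_m(\BB)$, according to the setting. The positive constants $c$, $C$ and those implicit in $O(\cdot)$ may change from line to line. They depend only on $n$, $m$ and the setting, and from Section~\ref{sec:stability} on also on $\gamma$.

Integrals $\int$ without a domain and the norms $\norm{\cdot}_p$ refer to the uniform probability measure on $\sphere$. We write $\abs{\cdot}$ for the Euclidean norm, and $\norm{X}_\infty=\sup_x\abs{X(x)}$ for a field $X$. The symbols $\nabla$, $\nabla^2$ and $\Lap$ denote the gradient, Hessian and Laplacian on the sphere. The expectation $\EE$ is over a Haar-random matrix $R$ in the full orthogonal group.

For $f\in L^2(\sphere)$, let $f=\sum_{k\geq0}f_k$ be its expansion in spherical harmonics, so that
\[
    \Lap f_k=-\lambda_kf_k,\qquad\lambda_k=k(k+n-2).
\]
The \emph{Legendre polynomials} $P_k^d$ of dimension $d$ are the orthogonal polynomials for the weight $(1-s^2)^{(d-3)/2}$ on $[-1,1]$, scaled so that $P_k^d(1)=1$. We abbreviate $P_k=P_k^n$. The next proposition lists the standard facts that we need. For (1)--(3) see \cite[Chapter~3]{GroemerBook}, and for (4)--(5) see \cite{Aubin}.

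\begin{proposition}\label{prop:facts}
    The following statements hold:
    \begin{enumerate}
        \item For $u,v\in\sphere$, the expectation $\EE\,f_k(Ru)f_l(Rv)$ equals $P_k(\ip{u}{v})\norm{f_k}_2^2$ if $k=l$, and vanishes otherwise;
        \item $(1-s^2)P_k''-(n-1)sP_k'+\lambda_kP_k=0$, and $P_k'=\frac{\lambda_k}{n-1}P_{k-1}^{n+2}$ for $k\geq1$;
        \item $\abs{P_k^d(s)}\leq1$ on $[-1,1]$, with strict inequality if $d\geq3$, $k\geq1$ and $\abs{s}<1$;
        \item If $g$ is Lipschitz and $\int g=0$, then the equation $-\Lap w=g$ has a solution $w\in C^2$, and
        \[
            \norm{\nabla w}_\infty+\norm{\nabla^2w}_\infty\leq C\bigl(\norm{g}_\infty+\norm{\nabla g}_\infty\bigr),\qquad
            \norm{\nabla w}_2+\norm{\nabla^2w}_2\leq C\norm{g}_2;
        \]
        \item Lipschitz functions satisfy $\norm{g}_p^2\leq C_p\bigl(\norm{g}_2^2+\norm{\nabla g}_2^2\bigr)$, where $p=\frac{2(n-1)}{n-3}$ if $n\geq4$, $p<\infty$ is arbitrary if $n=3$, and $p=\infty$ if $n=2$.
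    \end{enumerate}
\end{proposition}

We also use a classical identity. A short proof is included in Appendix~\ref{app:legendre}.

\begin{restatable}{lemma}{legendreIdentity}\label{lm:legendre}
    For $k\geq2$, we have $\;sP_k'(s)-kP_k(s)=\frac{k(k-1)}{n-1}\,P_{k-2}^{n+2}(s)$.
\end{restatable}

\begin{definition}[Normalized Body]
    A convex body is \emph{normalized} if it has volume $\vol\BB$, its centroid is $\BZero$, and its covariance matrix is a multiple of the identity. If $\KC$ has centroid $z$ and covariance matrix $\Sigma$, its \emph{normalization} is $\widetilde\KC=a\,\Sigma^{-1/2}(\KC-z)$, where $a>0$ is determined by the volume. We denote by $d(\KC)$ the Hausdorff distance between $\widetilde\KC$ and $\BB$.
\end{definition}

Normalization preserves admissibility and the values of $D$, $\alpha$, $\beta$ and $d$. The function $d$ is continuous in the Hausdorff metric and vanishes exactly on ellipsoids. The following routine estimates are verified in Appendix~\ref{app:near}.

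\begin{restatable}{lemma}{nearBall}\label{lm:near}
    Let $\KC$ be normalized, with $\delta=d(\KC)\leq1/2$. Let $h$ be its support function and $\rho=1+f$ its radial function. Then $h$ and $f$ are Lipschitz, and:
    \begin{enumerate}
        \item $\norm{h-1}_\infty=\delta$, $\ \norm{f}_\infty\leq\delta$, $\ \norm{\nabla h}_\infty\leq2\sqrt\delta$ and $\norm{\nabla f}_\infty\leq6\sqrt\delta$;
        \item $n\int f=-\binom n2\norm{f}_2^2+O\bigl(\delta\norm{f}_2^2\bigr)$;
        \item $\norm{f_k}_2\leq C\delta\norm{f}_2$ for $k\in\{0,1,2\}$.
    \end{enumerate}
\end{restatable}

\section{New Lower Bound for the Volume of Inscribed Polytopes}\label{sec:main}

\subsection{Relation Between Inscribed Polytopes and Fields on the Sphere}

Let $s\in(-1,1)$. Choose unit vectors $u,v$ with $\ip{u}{v}=s$, and put $x=Ru$, $y=Rv$. For a field $X$, define
\begin{equation}\label{eq:Q}
    Q_s(X)=\frac{\EE\ip{X(x)\wedge X(y)}{x\wedge y}}{1-s^2},
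\end{equation}
where $\ip{a\wedge b}{x\wedge y}=\ip{a}{x}\ip{b}{y}-\ip{a}{y}\ip{b}{x}$. The value does not depend on the choice of $u$ and $v$. Both $x$ and $y$ are uniformly distributed, so by the Cauchy--Schwarz inequality $Q_s$ extends to a bounded quadratic form on $L^2(\sphere;\RR^n)$, with
\begin{equation}\label{eq:Q_continuous}
    \abs{Q_s(X)-Q_s(Y)}\leq(1-s^2)^{-1/2}\norm{X-Y}_2\bigl(\norm{X}_2+\norm{Y}_2\bigr).
\end{equation}

\begin{proposition}\label{prop:test}
    There exist $\varepsilon_0>0$ and a finitely supported probability measure $\nu$ on $(-1,1)$ with the following property. Let $\KC$ be an admissible body and $X$ an admissible field such that $\norm{X}_\infty\leq\varepsilon_0$ and $x+X(x)\in\KC$ for all $x\in\sphere$. Then
    \[
        \frac{M(\KC)}{M(\BB)}\geq1+n\int\ip{X(x)}{x}+\binom n2\int_{-1}^1Q_s(X)\,d\nu(s)-C\norm{X}_\infty\norm{X}_2^2.
    \]
\end{proposition}

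\begin{proof}
    {\bf 1. The fan of an optimal polytope.}
    Fix an admissible polytope $\PC\subseteq\BB$ of volume $M(\BB)$. Its interior contains $\BZero$. In the symmetric setting this is clear. In the general setting, $\PC$ would otherwise lie in a half-ball, and a half-ball lies in an ellipsoid of volume less than $\vol\BB$ \cite[Chapter~3]{GLS}. An affine map of this ellipsoid onto $\BB$ would increase the volume of $\PC$.

    Replacing every vertex $v$ by $v/\abs{v}$ gives an admissible polytope in $\BB$ that contains $\PC$. By optimality, all vertices of $\PC$ are therefore unit vectors.

    Triangulate the boundary of $\PC$ without new vertices, and let $\TS$ be the set of $(n-1)$-dimensional simplices. The cones over them define a complete simplicial fan. The vertices $v_1,\dots,v_n$ of each $\FC\in\TS$ form a basis of $\RR^n$, and we write $v_1^*,\dots,v_n^*$ for the dual basis. The weights
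    \[
        \omega_{\FC}=\frac{\abs{\det(v_1,\dots,v_n)}}{n!\cdot\vol\PC}
    \]
    are positive and sum to $1$. Let $\nu$ be the distribution of $\ip{v_i}{v_j}$ when $\FC$ is chosen with probability $\omega_{\FC}$ and the pair $i<j$ is chosen uniformly. By linear independence, $\nu$ is supported in $(-1,1)$.

    {\bf 2. Moving the vertices.}
    Choose $\varepsilon_0\in(0,1)$ so that $2\varepsilon_0\BB\subseteq\PC$ and $\varepsilon_0\sum_j\abs{v_j^*}\leq1/2$ for every $\FC\in\TS$. For an orthogonal matrix $R$, put
    \[
        \PC_R=\conv\bigl\{Rv+X(Rv)\colon v\in\vertex(\PC)\bigr\}.
    \]
    This is an admissible polytope in $\KC$. Its support function is at least $2\varepsilon_0-\varepsilon_0>0$ on $\sphere$, so $\BZero\in\PC_R$.

    Let $\Phi\colon\RR^n\to\RR^n$ be the continuous map that is linear on the cone over each $R\FC$ and sends each $Rv$ to $Rv+X(Rv)$. On such a cone,
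    \[
        \Phi(z)-z=\sum_{j=1}^n\ip{z}{Rv_j^*}X(Rv_j).
    \]
    Hence $\Phi-\mathrm{id}$ is $\frac12$-Lipschitz on every cone, and so on $\RR^n$. In particular, $\Phi$ is injective. Since $\Phi(R\PC)\subseteq\PC_R$, we obtain
    \begin{equation}\label{eq:sum_of_dets}
        \frac{M(\KC)}{M(\BB)}\geq\frac{\vol\Phi(R\PC)}{\vol\PC}
        =\sum_{\FC\in\TS}\omega_{\FC}\det\Bigl(I+\bigl(\ip{X(Rv_j)}{Rv_i^*}\bigr)_{i,j=1}^n\Bigr).
    \end{equation}

    {\bf 3. Averaging one determinant.}
    Fix $\FC$ and expand its determinant in \eqref{eq:sum_of_dets} in principal minors:
    \[
        1+\sum_i\ip{X(Rv_i)}{Rv_i^*}+\sum_{i<j}\ip{X(Rv_i)\wedge X(Rv_j)}{Rv_i^*\wedge Rv_j^*}+\cdots.
    \]
    Each omitted minor has order at least $3$, so it is bounded in absolute value by $C\norm{X}_\infty\abs{X(Rv_i)}\abs{X(Rv_j)}$ for some $i\neq j$. Its expectation is $O\bigl(\norm{X}_\infty\norm{X}_2^2\bigr)$.

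    In the $i$-th linear term, replace $R$ by $RU$, where $U$ fixes $v_i$ and acts as $-I$ on $v_i^\perp$. This changes neither the distribution of $R$ nor $X(Rv_i)$. Since $\frac12(v_i^*+Uv_i^*)=\ip{v_i^*}{v_i}v_i=v_i$, the term has expectation $\int\ip{X(x)}{x}$.

    For the quadratic term with indices $i<j$, take an orthonormal basis $e_1,\dots,e_n$ such that $e_1,e_2$ span the same plane as $v_i,v_j$. Replace $R$ by $RU$ and average over all sign changes $U$ of $e_3,\dots,e_n$. This fixes $v_i$ and $v_j$ and annihilates every $e_a\wedge e_b$, $a<b$, except $e_1\wedge e_2$. So $v_i^*\wedge v_j^*$ is replaced by its orthogonal projection onto the line spanned by $v_i\wedge v_j$. Put $s=\ip{v_i}{v_j}$. Since $\ip{v_i^*\wedge v_j^*}{v_i\wedge v_j}=1$ and $\abs{v_i\wedge v_j}^2=1-s^2$, the projection is $(v_i\wedge v_j)/(1-s^2)$. Thus the term has expectation $Q_s(X)$.

    Taking the expectation of \eqref{eq:sum_of_dets} finishes the proof.
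\end{proof}

\subsection{The Quadratic Term}

We now evaluate $Q_s$ on fields whose tangential part is a gradient. For $k\geq0$, define
\begin{equation}\label{eq:q}
    q_k(s,t)=(1+\lambda_kt^2)\,P_k(s)-\bigl(2t+(n-2)t^2\bigr)\,sP_k'(s).
\end{equation}
From $P_k'(1)=\lambda_k/(n-1)$ we get
\begin{equation}\label{eq:q_at_one}
    \binom n2q_k(1,t)=\binom n2-n\lambda_k\Bigl(t-\frac{t^2}{2}\Bigr).
\end{equation}

\begin{lemma}\label{lm:diagonal}
    Let $f\in L^2(\sphere)$, and let $(t_k)_{k\geq0}$ be a real sequence such that $\lambda_kt_k$ is bounded. Put $w=\sum_kt_kf_k$ and $Y(x)=f(x)\,x+\nabla w(x)$. Then, for $\abs{s}<1$,
    \[
        Q_s(Y)=\sum_{k\geq0}q_k(s,t_k)\norm{f_k}_2^2.
    \]
\end{lemma}

\begin{proof}
    Truncating the expansion of $f$ gives fields that converge to $Y$ in $L^2$. By \eqref{eq:Q_continuous}, we may assume that the expansion is finite.

    Write $s=\cos\theta$ with $0<\theta<\pi$. Consider the random great circle $\xi(a)=R(e_1\cos a+e_2\sin a)$, and put $F=f\circ\xi$ and $W=w\circ\xi$. For $x=\xi(0)$ and $y=\xi(\theta)$,
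    \begin{align*}
        \ip{Y(x)}{x}&=F(0), & \ip{Y(x)}{y}&=F(0)\cos\theta+W'(0)\sin\theta,\\
        \ip{Y(y)}{y}&=F(\theta), & \ip{Y(y)}{x}&=F(\theta)\cos\theta-W'(\theta)\sin\theta.
    \end{align*}
    Substitution into \eqref{eq:Q} gives
    \[
        Q_s(Y)=\EE\Bigl[F(0)F(\theta)+\bigl(F(0)W'(\theta)-W'(0)F(\theta)\bigr)\cot\theta+W'(0)W'(\theta)\Bigr].
    \]
    Put $G_k(a)=P_k(\cos a)$. By Proposition~\ref{prop:facts}(1), $\EE\,f_k(\xi(a))f_l(\xi(b))$ equals $G_k(b-a)\norm{f_k}_2^2$ for $k=l$ and vanishes for $k\neq l$. Differentiating in $a$ and $b$, we find
    \[
        Q_s(Y)=\sum_k\bigl(G_k(\theta)+2t_kG_k'(\theta)\cot\theta-t_k^2G_k''(\theta)\bigr)\norm{f_k}_2^2.
    \]
    Finally, $G_k'(\theta)\cot\theta=-sP_k'(s)$, and Proposition~\ref{prop:facts}(2) gives
    \[
        G_k''(\theta)=(1-s^2)P_k''(s)-sP_k'(s)=(n-2)sP_k'(s)-\lambda_kP_k(s).\qedhere
    \]
\end{proof}

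Next we choose the sequence $(t_k)$. Let $s_0<1$ be the maximum of $\abs{s}$ on the support of $\nu$, and put
\begin{equation}\label{eq:t}
    L=\frac{3(n-1)}{1-s_0}\geq3,\qquad t_0=0,\qquad
    t_k=\begin{cases}1/k,&1\leq k\leq L,\\ L/\lambda_k,&k>L.\end{cases}
\end{equation}
For $t_k=1/k$, the field $f_k(x)\,x+t_k\nabla f_k(x)$ is the Euclidean gradient of a harmonic polynomial. We switch to $L/\lambda_k$ in high degrees so that $w$ is two derivatives smoother than $f$.

\begin{lemma}\label{lm:gain}
    There is $c_0>0$ such that, for $\abs{s}\leq s_0$, the difference $q_k(s,t_k)-q_k(1,t_k)$ vanishes if $k\leq2$ and is at least $c_0$ if $k\geq3$.
\end{lemma}

\begin{proof}
    We have $q_0(s,0)=1$ and $q_1(s,1)=0$ for all $s$. For $2\leq k\leq L$, formula \eqref{eq:q} gives
    \[
        q_k(s,1/k)=\frac{2k+n-2}{k^2}\bigl(kP_k(s)-sP_k'(s)\bigr).
    \]
    By Lemma~\ref{lm:legendre},
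    \begin{equation}\label{eq:closed_form}
        q_k(s,1/k)-q_k(1,1/k)=\frac{(2k+n-2)(k-1)}{k(n-1)}\Bigl(1-P_{k-2}^{n+2}(s)\Bigr).
    \end{equation}
    This vanishes for $k=2$. For each of the finitely many $k$ with $3\leq k\leq L$, it has a positive minimum on $[-s_0,s_0]$ by Proposition~\ref{prop:facts}(3).

    Let $k>L$. Then $\lambda_kt_k^2=L^2/\lambda_k\leq1$. By Proposition~\ref{prop:facts}(2,3), we have $\abs{P_k(s)}\leq1$ and $\abs{P_k'(s)}\leq P_k'(1)=\lambda_k/(n-1)$. Therefore
    \begin{align*}
        q_k(s,t_k)-q_k(1,t_k)&=(1+\lambda_kt_k^2)\bigl(P_k(s)-1\bigr)+\bigl(2t_k+(n-2)t_k^2\bigr)\bigl(P_k'(1)-sP_k'(s)\bigr)\\
        &\geq-4+2t_k\cdot\frac{(1-s_0)\lambda_k}{n-1}=2.\qedhere
    \end{align*}
\end{proof}

\subsection{Bodies Close to the Ball}

\begin{proposition}\label{prop:local}
    There is $\delta_0\in(0,1/2]$ such that every normalized admissible body $\KC$ with $d(\KC)\leq\delta_0$ and radial function $1+f$ satisfies
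    \[
        D(\KC)\geq c\norm{f}_2^2.
    \]
\end{proposition}

\begin{proof}
    Put $\delta=d(\KC)$, and assume throughout that $\delta$ is small.

    {\bf 1. A parametrization of the boundary.}
    Let $w=\sum_kt_kf_k$, with $t_k$ from \eqref{eq:t}. Then
    \[
        w=L\cdot(-\Lap)^{-1}(f-f_0)+\sum_{1\leq k\leq L}\Bigl(\frac1k-\frac{L}{\lambda_k}\Bigr)f_k.
    \]
    The last sum lies in a fixed finite-dimensional space of smooth functions, so its $C^2$-norm is $O(\norm{f}_2)$. By Proposition~\ref{prop:facts}(4) and Lemma~\ref{lm:near}(1), we have $w\in C^2$ and
    \begin{equation}\label{eq:w_bounds}
        \norm{\nabla w}_\infty+\norm{\nabla^2w}_\infty\leq C\sqrt\delta,\qquad
        \norm{\nabla w}_2+\norm{\nabla^2w}_2\leq C\norm{f}_2.
    \end{equation}
    Define $\varphi\colon\sphere\to\sphere$ by
    \[
        \varphi(x)=\frac{x+\nabla w(x)}{\sqrt{1+\abs{\nabla w(x)}^2}}.
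    \]
    In an orthonormal basis whose first vector is $x$, its Jacobian is
    \begin{equation}\label{eq:jacobian}
        J=\bigl(1+\abs{\nabla w}^2\bigr)^{-n/2}\det\begin{pmatrix}1&-(\nabla w)^\top\\ \nabla w&I+\nabla^2w\end{pmatrix}
        =1+\Lap w+O\bigl(\abs{\nabla w}^2+\abs{\nabla^2w}^2\bigr).
    \end{equation}
    Thus $J>0$. Since $\varphi$ is homotopic to the identity, it has degree one and is a $C^1$-diffeomorphism.

    Consider the two fields
    \[
        X(x)=\bigl(1+f(\varphi(x))\bigr)\varphi(x)-x,\qquad Y(x)=f(x)\,x+\nabla w(x).
    \]
    The point $x+X(x)$ lies on the boundary of $\KC$. In the symmetric setting, $f$ and $w$ are even, so $\varphi$ and $X$ are odd. Hence $X$ is admissible.

    The spherical distance from $x$ to $\varphi(x)$ is at most $\abs{\nabla w(x)}$. By Lemma~\ref{lm:near}(1),
    \begin{equation}\label{eq:shift}
        \abs{f\circ\varphi-f}\leq6\sqrt\delta\,\abs{\nabla w}.
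    \end{equation}
    In the decomposition
    \[
        X-Y=(\varphi-x-\nabla w)+(f\circ\varphi)(\varphi-x)+(f\circ\varphi-f)\,x,
    \]
    the three terms are $O(\abs{\nabla w}^2)$, $O(\delta\abs{\nabla w})$ and $O(\sqrt\delta\abs{\nabla w})$, respectively. With \eqref{eq:w_bounds}, this gives
    \begin{equation}\label{eq:X_bounds}
        \norm{X}_\infty\leq C\sqrt\delta,\qquad
        \norm{X}_2+\norm{Y}_2\leq C\norm{f}_2,\qquad
        \norm{X-Y}_2\leq C\sqrt\delta\norm{f}_2.
    \end{equation}
    In particular, Proposition~\ref{prop:test} applies to $X$.

    {\bf 2. The linear term.}
    Pointwise,
    \[
        \ip{X(x)}{x}=\frac{1+f\circ\varphi}{\sqrt{1+\abs{\nabla w}^2}}-1=f\circ\varphi-\frac12\abs{\nabla w}^2+O\bigl(\delta\abs{\nabla w}^2\bigr).
    \]
    A change of variables gives $\int f=\int(f\circ\varphi)J$. By \eqref{eq:w_bounds}, \eqref{eq:jacobian} and \eqref{eq:shift},
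    \[
        \int f\circ\varphi=\int f-\int(f\circ\varphi)(J-1)=\int f-\int f\,\Lap w+O\bigl(\sqrt\delta\norm{f}_2^2\bigr).
    \]
    Moreover, $-\int f\,\Lap w=\sum_k\lambda_kt_k\norm{f_k}_2^2$ and $\norm{\nabla w}_2^2=\sum_k\lambda_kt_k^2\norm{f_k}_2^2$. Using Lemma~\ref{lm:near}(2) and then \eqref{eq:q_at_one}, we obtain
    \begin{align}
        n\int\ip{X(x)}{x}
        &=\sum_k\left(n\lambda_k\Bigl(t_k-\frac{t_k^2}{2}\Bigr)-\binom n2\right)\norm{f_k}_2^2+O\bigl(\sqrt\delta\norm{f}_2^2\bigr)\notag\\
        &=-\binom n2\sum_kq_k(1,t_k)\norm{f_k}_2^2+O\bigl(\sqrt\delta\norm{f}_2^2\bigr).\label{eq:linear}
    \end{align}

    {\bf 3. The quadratic term and the conclusion.}
    For $\abs{s}\leq s_0$, the bounds \eqref{eq:Q_continuous} and \eqref{eq:X_bounds} and Lemma~\ref{lm:diagonal} give
    \begin{equation}\label{eq:quadratic}
        Q_s(X)=\sum_kq_k(s,t_k)\norm{f_k}_2^2+O\bigl(\sqrt\delta\norm{f}_2^2\bigr).
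    \end{equation}
    Since $\KC$ is normalized, $D(\KC)=M(\KC)/M(\BB)-1$. We insert \eqref{eq:linear} and \eqref{eq:quadratic} into Proposition~\ref{prop:test} and apply Lemma~\ref{lm:gain}:
    \begin{align*}
        D(\KC)&\geq\binom n2\sum_k\norm{f_k}_2^2\int_{-1}^1\bigl(q_k(s,t_k)-q_k(1,t_k)\bigr)\,d\nu(s)-C\sqrt\delta\norm{f}_2^2\\
        &\geq c_0\sum_{k\geq3}\norm{f_k}_2^2-C\sqrt\delta\norm{f}_2^2.
    \end{align*}
    By Lemma~\ref{lm:near}(3), the last sum is at least $(1-C\delta^2)\norm{f}_2^2$. Hence $D(\KC)\geq\frac{c_0}{2}\norm{f}_2^2$ if $\delta_0$ is small enough.
\end{proof}

\subsection{From the Local Bound to the Equality Case}\label{sec:global}

We use the following classical fact \cite[Section~10.3]{Schneider}. Every convex body can be brought arbitrarily close, in the Hausdorff metric, to a ball of the same volume by finitely many Steiner symmetrizations in hyperplanes through $\BZero$. The first step of the next proof is the lifting argument of \cite{Macbeath,Source} with unequal weights; compare \cite{RogersShephard}.

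\begin{lemma}\label{lm:path}
    Let $\KC$ be an admissible body, and let $0<\delta\leq d(\KC)$. Then there is a normalized admissible body $\KC'$ with
    \[
        d(\KC')=\delta\qquad\text{and}\qquad D(\KC')\leq D(\KC).
    \]
\end{lemma}

\begin{proof}
    {\bf 1. One symmetrization.}
    Let $\HC$ be a hyperplane through $\BZero$, and identify $\RR^n$ with $\HC\times\RR$. Over a point $x$ of its projection onto $\HC$, the body $\KC$ has a chord $[a(x),b(x)]$, where $a$ is convex and $b$ is concave. Put $\mu=(a+b)/2$, let $\KC_0$ be the Steiner symmetral of $\KC$, and define
    \[
        \KC_t=\bigl\{(x,\,y+t\mu(x))\colon(x,y)\in\KC_0\bigr\},\qquad t\in[-1,1].
    \]
    Then $\KC_1=\KC$, and $\KC_{-1}$ is the mirror image of $\KC$. With $\kappa=(1+t)/2$, the chords of $\KC_t$ are $[\kappa a-(1-\kappa)b,\ \kappa b-(1-\kappa)a]$. So $\KC_t$ is a convex body of the same volume as $\KC$. It depends continuously on $t$, because $\mu$ is bounded. In the symmetric setting, $\mu$ is odd and $\KC_t$ is symmetric.

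    Let $\QC\subseteq\KC_t$ be an admissible polytope with vertices $(x_i,\,y_i+t\mu(x_i))$. The polytopes $\QC_\pm=\conv\{(x_i,\,y_i\pm\mu(x_i))\}$ are admissible, lie in $\KC_{\pm1}$, and have the same projection onto $\HC$. The set
    \[
        \bigl\{(x,\,\kappa y'+(1-\kappa)y'')\colon(x,y')\in\QC_+,\ (x,y'')\in\QC_-\bigr\}
    \]
    is convex and contains the vertices of $\QC$. By Fubini's theorem, its volume is $\kappa\vol\QC_++(1-\kappa)\vol\QC_-\leq M(\KC)$. Hence $M(\KC_t)\leq M(\KC)$, that is, $D(\KC_t)\leq D(\KC)$.

    {\bf 2. Stopping at distance $\delta$.}
    Choose finitely many Steiner symmetrizations that take $\KC$ to a body with $d<\delta$. Joining the corresponding paths from the first step gives a continuous path of admissible bodies, all of deficit at most $D(\KC)$. Since $d$ is continuous, it takes the value $\delta$ at some body on this path. Let $\KC'$ be the normalization of that body.
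\end{proof}

We can now prove the main theorem.

\equalityCase*

\begin{proof}
    We must show that $D(\KC)>0$ in either setting. Since $\KC$ is not an ellipsoid, $\delta=\min\{d(\KC),\delta_0\}$ is positive. Let $\KC'$ be given by Lemma~\ref{lm:path}, and let $1+f$ be its radial function. As $d(\KC')>0$, the continuous function $f$ is not identically zero. By Proposition~\ref{prop:local},
    \[
        D(\KC)\geq D(\KC')\geq c\norm{f}_2^2>0.\qedhere
    \]
\end{proof}

\section{Stability of Macbeath's Inequality}\label{sec:stability}

To reach the optimal exponent in Theorem~\ref{th:stability}, we need to control a derivative of the support function. We apply Proposition~\ref{prop:test} a second time, with a different field. The passage from this estimate to a uniform one follows the scheme of Fuglede \cite{Fuglede} for the isoperimetric inequality.

\begin{lemma}\label{lm:H1}
    There is $\delta_1\in(0,\delta_0]$ such that every normalized admissible body $\KC$ with $d(\KC)\leq\delta_1$ and support function $h$ satisfies
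    \[
        \norm{h-1}_2^2+\norm{\nabla h}_2^2\leq C\cdot D(\KC).
    \]
\end{lemma}

\begin{proof}
    Let $\rho=1+f$ be the radial function, and put $\delta=d(\KC)$ and $S=\int(h-\rho)$. We have $0\leq h-\rho\leq1$ and $h+\rho\leq3$. In particular, $\norm{h-\rho}_2^2\leq S$.

    The section of $\KC$ by a two-dimensional linear subspace lies in the projection of $\KC$ onto that subspace. Parametrize the corresponding great circle by the angle $a$. Comparing the two areas gives
    \[
        \frac12\int_0^{2\pi}\rho^2\,da\leq\frac12\int_0^{2\pi}\bigl(h^2-(h')^2\bigr)\,da.
    \]
    Over a random great circle, the mean of $(h')^2$ is $\norm{\nabla h}_2^2/(n-1)$. Hence
    \begin{equation}\label{eq:gradient}
        \norm{\nabla h}_2^2\leq(n-1)\int(h^2-\rho^2)\leq3(n-1)S.
    \end{equation}

    Where $h$ is differentiable, $h(x)\,x+\nabla h(x)$ is the point of $\KC$ with outer normal $x$ \cite[Section~1.7]{Schneider}. Put $Z(x)=(h(x)-\rho(x))\,x+\nabla h(x)$ at such points, and $Z(x)=\BZero$ on the remaining null set. Then $\norm{Z}_2^2\leq3nS$. For $\tau\in(0,1]$, let
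    \[
        X(x)=f(x)\,x+\tau Z(x).
    \]
    The point $x+X(x)$ lies on the segment from $\rho(x)\,x$ to $\rho(x)\,x+Z(x)$, and hence in $\KC$. The field $X$ is admissible, and $\norm{X}_\infty\leq C\sqrt\delta\leq\varepsilon_0$ if $\delta_1$ is small. By Proposition~\ref{prop:test}, \eqref{eq:Q_continuous} and Lemma~\ref{lm:near}(2),
    \[
        D(\KC)\geq n\int f+n\tau S-C\norm{X}_2^2\geq(n\tau-C_1\tau^2)\,S-C_1\norm{f}_2^2,
    \]
    where $C_1$ does not depend on $\tau$. Take $\tau=\min\{1,n/(2C_1)\}$. Proposition~\ref{prop:local} gives $\norm{f}_2^2\leq C\cdot D(\KC)$, and so $S\leq C\cdot D(\KC)$. The lemma now follows from \eqref{eq:gradient} and $\norm{h-1}_2^2\leq2\norm{f}_2^2+2S$.
\end{proof}

\stabilityBound*

\begin{proof}
    For $n=3$ we may assume $\gamma\leq3$, because $\beta(\KC)\leq n-1$ by John's theorem. We may also assume that $\KC$ is normalized. Let $h$ and $1+f$ be its support and radial functions, and put $\delta=d(\KC)$.

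    Suppose first that $\delta\leq\delta_1$. Then
    \[
        \alpha(\KC)\leq\int\abs{(1+f)^n-1}\leq C\norm{f}_2,
    \]
    so $D(\KC)\geq c\,\alpha(\KC)^2$ by Proposition~\ref{prop:local}. By Lemma~\ref{lm:near}(1), we have $\abs{h-1}\geq\delta/2$ on a spherical cap of radius $\sqrt\delta/4$. This cap has measure at least $c\,\delta^{(n-1)/2}$. Define $p$ by $\gamma=2+(n-1)/p$; this value is allowed in Proposition~\ref{prop:facts}(5). Together with Lemma~\ref{lm:H1}, we get
    \begin{equation}\label{eq:deficit_delta}
        D(\KC)\geq c\norm{h-1}_p^2\geq c\,\delta^{2+(n-1)/p}=c\,\delta^\gamma.
    \end{equation}
    Since $\beta(\KC)\leq\frac{1+\delta}{1-\delta}-1\leq4\delta$, the theorem holds in this case.

    Suppose now that $\delta>\delta_1$. Lemma~\ref{lm:path} gives a normalized admissible body $\KC'$ with $d(\KC')=\delta_1$ and $D(\KC')\leq D(\KC)$. Applying \eqref{eq:deficit_delta} to $\KC'$ yields $D(\KC)\geq c\,\delta_1^\gamma$. This suffices, because $\alpha(\KC)\leq1$ and $\beta(\KC)\leq n-1$.
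\end{proof}

\section{Construction for the Optimality of the Exponent}\label{sec:tight}

Cutting two small caps off the ball reduces its volume and leaves an optimal polytope intact.

\tightExamples*

\begin{proof}
    Rotate an optimal admissible polytope of $\BB$ so that neither $e_1$ nor $-e_1$ is a vertex. For small $\varepsilon$ it lies in $\KC_\varepsilon$, so $M(\KC_\varepsilon)=M(\BB)$. The removed caps have height $\varepsilon$ and radius at most $\sqrt{2\varepsilon}$. Hence
    \[
        D(\KC_\varepsilon)=\frac{\vol\BB}{\vol\KC_\varepsilon}-1=O\bigl(\varepsilon^{(n+1)/2}\bigr).
    \]

    Suppose that $\KC_\varepsilon$ lies between two homothetic ellipsoids with ratio $1+r$. Since $\KC_\varepsilon$ is symmetric, both inclusions remain valid when the ellipsoids are centered at $\BZero$. So there is a positive definite quadratic form $g$ with $1\leq g\leq(1+r)^2$ on the boundary of $\KC_\varepsilon$. For small $\varepsilon$, this boundary contains an orthonormal basis whose vectors all have first coordinate $1/\sqrt n$. It also contains $(1-\varepsilon)e_1,e_2,\dots,e_n$. Computing the trace of $g$ in the two bases gives
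    \[
        n(1+r)^2\geq\tr g\geq(1-\varepsilon)^{-2}+n-1\geq n+2\varepsilon.
    \]
    Thus $r\geq\sqrt{1+2\varepsilon/n}-1\geq\varepsilon/(2n)$.
\end{proof}

\section{Implications for Polyhedra with Bounded Subdeterminants}\label{sec:polyhedra}

We follow the volume argument of \cite{Source} and use Theorem~\ref{th:stability} in its last step.

\vertexBound*

\begin{proof}
    Take a triangulation of the normal fan that attains $\Delta_{\mathrm{avg}}$. It has at least $\abs{\vertex(\PC)}$ maximal cones. Each of them contains the simplex spanned by $\BZero$ and its $n$ generating rows. These simplices lie in $\KC_A$ and have disjoint interiors, so
    \[
        \abs{\vertex(\PC)}\cdot\Delta_{\mathrm{avg}}\leq n!\cdot\vol\KC_A.
    \]
    Consider the symmetric setting with $m=2n$. A full-dimensional admissible polytope has the form $\conv(\pm x_1,\dots,\pm x_n)$ and volume $2^n\abs{\det(x_1,\dots,x_n)}/n!$. By multilinearity, $M(\KC_A)=2^n\Delta/n!$, and by Hadamard's inequality, $M(\BB)=2^n/n!$. Hence $\vol\KC_A=\Delta\cdot\vol\BB/(1+D(\KC_A))$, and Theorem~\ref{th:stability} gives the claim.
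\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lm:legendre}}\label{app:legendre}

\legendreIdentity*

\begin{proof}
    The polynomial $sP_k'-kP_k$ has degree at most $k-2$, since the leading terms cancel and $P_k$ has the parity of $k$. Let $r$ be a polynomial of degree less than $k-2$. By Proposition~\ref{prop:facts}(2), $P_k'$ is orthogonal to $sr(s)$ for the weight $(1-s^2)^{(n-1)/2}$. Also, $P_k$ is orthogonal to $(1-s^2)r(s)$ for the weight $(1-s^2)^{(n-3)/2}$. Hence $sP_k'-kP_k$ is orthogonal to $r$ for the weight $(1-s^2)^{(n-1)/2}$, and so it is a multiple of $P_{k-2}^{n+2}$. Its value at $s=1$ is $\frac{\lambda_k}{n-1}-k=\frac{k(k-1)}{n-1}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:near}}\label{app:near}

\nearBall*

\begin{proof}
    (1) The Hausdorff distance between $\KC$ and $\BB$ equals $\norm{h-1}_\infty$. Thus $(1-\delta)\BB\subseteq\KC\subseteq(1+\delta)\BB$ and $\norm{f}_\infty\leq\delta$. Support functions are Lipschitz. Where $h$ is differentiable, the point $h(x)\,x+\nabla h(x)$ lies in $\KC$, so
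    \[
        \abs{\nabla h}^2\leq(1+\delta)^2-(1-\delta)^2=4\delta.
    \]
    The function $1/\rho$ is the support function of the polar body. In the same way, $\abs{\nabla(1/\rho)}^2\leq(1-\delta)^{-2}-(1+\delta)^{-2}=4\delta/(1-\delta^2)^2$. Hence $f$ is Lipschitz, and almost everywhere
    \[
        \abs{\nabla f}=\rho^2\abs{\nabla(1/\rho)}\leq2\sqrt\delta\cdot\frac{1+\delta}{1-\delta}\leq6\sqrt\delta.
    \]

    (2) Expand the identity $\int(1+f)^n=\vol\KC/\vol\BB=1$.

    (3) Harmonics of degree $1$ are linear forms, and harmonics of degree $2$ are quadratic forms of trace zero. Their integrals over the normalized bodies $\KC$ and $\BB$ vanish. In polar coordinates, this fact and the equality of the volumes give
    \[
        \int\bigl((1+f)^{n+k}-1\bigr)f_k=0,\qquad k\in\{0,1,2\}.
    \]
    Since $(1+f)^{n+k}-1=(n+k)f+O(\delta\abs{f})$, we obtain $\norm{f_k}_2^2\leq C\delta\norm{f}_2\norm{f_k}_2$.
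\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T.~Aubin. \emph{Some Nonlinear Problems in Riemannian Geometry}. Springer, 1998.

\bibitem{BermanHanes} J.~D.~Berman and K.~Hanes. Volumes of polyhedra inscribed in the unit sphere in $E^3$. \emph{Math. Ann.} 188 (1970), 78--84.

\bibitem{Blaschke} W.~Blaschke. \emph{Vorlesungen \"uber Differentialgeometrie II: Affine Differentialgeometrie}. Springer, 1923.

\bibitem{Source} M.~Bludov, D.~Gribanov, M.~Klimenko, A.~Kupavskii, Z.~L\'angi, V.~Voronov and A.~Rogozin. On the vertices of Delta-modular polyhedra. arXiv:2506.12774, 2025.

\bibitem{Boroczky} K.~J.~B\"or\"oczky. Stability of the Blaschke--Santal\'o and the affine isoperimetric inequality. \emph{Adv. Math.} 225 (2010), 1914--1928.

\bibitem{Christ} M.~Christ. A sharpened Riesz--Sobolev inequality. arXiv:1706.02007, 2017.

\bibitem{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank and M.~Loss. Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence. arXiv:2209.08651, 2022.

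\bibitem{FejesToth} L.~Fejes T\'oth. \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}. Springer, 1953.

\bibitem{Fuglede} B.~Fuglede. Stability in the isoperimetric problem for convex or nearly spherical domains in $\RR^n$. \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.

\bibitem{GHK} Y.~Gorodzha, S.~Hoehner and G.~Kur. Approximating the Euclidean ball by polytopes: surprising rates in high dimensions. arXiv:2610.34651, 2026.

\bibitem{GroemerRandom} H.~Groemer. On the mean value of the volume of a random polytope in a convex set. \emph{Arch. Math.} 25 (1974), 86--90.

\bibitem{GroemerBook} H.~Groemer. \emph{Geometric Applications of Fourier Series and Spherical Harmonics}. Cambridge University Press, 1996.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GruberSurvey} P.~M.~Gruber. Aspects of approximation of convex bodies. In \emph{Handbook of Convex Geometry}, Vol.~A, North-Holland, 1993, 319--345.

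\bibitem{GruberAsymptotic} P.~M.~Gruber. Asymptotic estimates for best and stepwise approximation of convex bodies II. \emph{Forum Math.} 5 (1993), 521--538.

\bibitem{Hoehner} S.~Hoehner. On maximum volume polytopes inscribed in the sphere. arXiv:2611.10777, 2026.

\bibitem{HoehnerLedford} S.~Hoehner and J.~Ledford. The maximum volume polytope with nine vertices inscribed in the sphere. arXiv:2608.04392, 2026.

\bibitem{Kallus} Y.~Kallus. The 3-ball is a local pessimum for packing. \emph{Adv. Math.} 264 (2014), 355--370.

\bibitem{Macbeath} A.~M.~Macbeath. An extremal property of the hypersphere. \emph{Proc. Cambridge Philos. Soc.} 47 (1951), 245--247.

\bibitem{McKinney} J.~R.~McKinney. On maximal simplices inscribed in a central convex set. \emph{Mathematika} 21 (1974), 38--44.

\bibitem{RogersShephard} C.~A.~Rogers and G.~C.~Shephard. Some extremal problems for convex bodies. \emph{Mathematika} 5 (1958), 93--102.

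\bibitem{Sas} E.~Sas. \"Uber eine Extremumeigenschaft der Ellipsen. \emph{Compositio Math.} 6 (1939), 468--470.

\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition. Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
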